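\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theo}{Theorem}
\newtheorem*{thmone}{Theorem 1$'$}
\newtheorem*{thmtwo}{Theorem 2$'$}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{On the joint limit points of gaps between almost primes\\
and between primes in progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec:1}

Let $\mathcal P=\{p_n\}_{n=1}^\infty$ be the sequence of primes and
$d_n=p_{n+1}-p_n$. Erd\H{o}s \cite{Erd} conjectured that the set of limit
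points
\beq
\label{eq:1.1}
J=\left\{\frac{d_n}{\log n}\right\}'
\eeq
is all of $[0,\infty]$. Neighbouring gaps should behave like independent
exponential random variables (cf.\ Gallagher \cite{Gal}), so the full form of
the problem concerns several gaps at once. For an increasing sequence of
integers $\cS=\{q_n\}_{n=1}^\infty$ and a positive function $f$ put
\beq
\label{eq:1.2}
J_f^{(m)}(\cS)=\left\{\left(\frac{q_{n+1}-q_n}{f(n)},\dots,
\frac{q_{n+m}-q_{n+m-1}}{f(n)}\right)\right\}'\subset[0,\infty]^m .
\eeq
One expects that
\beq
\label{eq:1.3}
J_{\log}^{(m)}(\mathcal P)=[0,\infty]^m\quad\text{for every } m\ge1 .
\eeq

The only known elements of $J$ are $\infty$ (Westzynthius \cite{Wes}) and $0$
(Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY}). Pintz \cite{Pin1} showed
that $[0,c]\subset J$ with an ineffective $c>0$. Banks, Freiberg and Maynard
\cite{BFM} proved that $J$ has lower density at least $1/8$, which was raised
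to $1/4$ by Pintz \cite{Pin3} and to $1/3$ by Merikoski \cite{Mer}. Recently
Lau \cite{Lau} obtained $J=[0,\infty]$ under the Elliott--Halberstam
conjecture; his introduction also reports later work on the density.

In \cite{Pin2} Pintz studied general normalizations, subject to
\beq
\label{eq:1.4}
f(N)\to\infty,\qquad \max_{N\le n\le 2N}\left|\frac{f(n)}{f(N)}-1\right|\to0
\qquad(N\to\infty).
\eeq
He considered increasing functions $f_i$ of this kind, at most of
Erd\H{o}s--Rankin size, with $f_{i+1}/f_i\to\infty$. He proved that
$J^{(1)}_{f_i}(\mathcal P)=[0,\infty]$ with at most $98$ exceptions. The proof
does not decide the question for any particular~$f$.

Much less is known for $m\ge2$. Hildebrand and Maier \cite{HM} proved that
$J^{(m)}_{\log}(\mathcal P)$ has positive density. By \cite[Theorem~1.3]{BFM},
among any $8m^2+8m$ real numbers there are $m+1$ whose successive differences
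form a point of $J^{(m)}_{\log}(\mathcal P)$; see also Baker and Freiberg
\cite{BF}. One cannot choose these $m+1$ numbers, so the shape of the
configuration cannot be prescribed.

The classical approximation to a problem on primes is the same problem for
$P_2$-numbers (integers with at most two prime factors) or $E_2$-numbers
(products of two distinct primes). Small gaps between $E_2$-numbers were
studied by Goldston, Graham, Pintz and Y{\i}ld{\i}r{\i}m \cite{GGPY1} and by
Sono \cite{Son}. We prove the analogue of \eqref{eq:1.3} for both sequences,
unconditionally, in every dimension, and with no exceptional normalization.

\begin{theorem}
\label{th:1}
Let $\cS$ be the sequence of $E_2$-numbers or the sequence of $P_2$-numbers.
If $f$ satisfies \eqref{eq:1.4} and $f(n)=o(\log n)$, then
\beq
\label{eq:1.5}
J_f^{(m)}(\cS)=[0,\infty]^m\quad\text{for every } m\ge1 .
\eeq
\end{theorem}

We write $\log_\nu$ for the $\nu$-fold iterated logarithm. The average gap in
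both sequences is $\log n/\log_2 n$, which lies inside the permitted range.

\begin{corollary}
\label{cor:1}
For $E_2$-numbers, and also for $P_2$-numbers, the vectors of $m$ consecutive
gaps, divided by the average gap, are dense in $[0,\infty]^m$. In particular,
$m$ consecutive gaps occur infinitely often in each of the $m!$ possible
orders of size, and their ratios come arbitrarily close to any prescribed
ratios.
\end{corollary}

The same method applies to the primes themselves, if we pass to arithmetic
progressions. Let $\mathcal O\subset(0,\infty)^m$ be open and non-empty, and
let $q_1<q_2<\cdots$ be the primes in a reduced class $a$ modulo $\ell$. We
call this class \emph{$\mathcal O$-exceptional} if
\beq
\label{eq:1.6}
\left(\frac{q_{n+1}-q_n}{\varphi(\ell)\log q_n},\dots,
\frac{q_{n+m}-q_{n+m-1}}{\varphi(\ell)\log q_n}\right)\in\mathcal O
\eeq
holds for only finitely many $n$. Conjecturally there is no such class.

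\begin{theorem}
\label{th:2}
For every $m$ and $\mathcal O$ there is a constant $C(\mathcal O)$ such that,
for every prime $\ell$, at most $C(\mathcal O)$ classes modulo $\ell$ are
$\mathcal O$-exceptional.
\end{theorem}

We do not prove \eqref{eq:1.3}, which remains open even for $m=1$.

Let us describe the idea. The Maynard--Tao method \cite{May,Pol} can place a
prime in a positive proportion of many prescribed positions. It does not tell
us which positions, and unwanted primes will in general lie between the wanted
ones. We apply it to numbers $(n+h)/D$ with various bounded squarefree $D$.
\emph{After} the sieve has determined $n$, we choose an integer $d$ and look at
the integers near $n/d$. Only those $n+h$ with $d\mid D$ appear there, so the
choice of $d$ discards most of the primes found. If $D/d$ is a prime, each
remaining one gives an $E_2$-number. The main point is to build a finite
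system of positions in which, for \emph{every} subset of the given density,
some choice of $d$ leaves exactly the desired configuration. We obtain it from
a random construction and the hypergraph container theorem. In
Theorem~\ref{th:2} the choice of a residue class replaces the choice of~$d$.

Several ingredients are borrowed. The combination of the Maynard--Tao and
Erd\H{o}s--Rankin methods comes from \cite{BFM} and \cite{Pin2}, and widely
separated scales are used in \cite{Pin2}. Rescaling by constants which depend
on the outcome of a sieve goes back to Heath-Brown \cite{HB} (see also
\cite{GGPY2}). Dilation by many primes is also the basis of \cite{Tao} and
\cite{HR}.

\section{Stronger forms of Theorems \ref{th:1} and \ref{th:2}}
\label{sec:2}

Let $E_r$ be the set of products of $r$ distinct primes. Let $P_r$ be the set
of positive integers with at most $r$ prime factors, counted with
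multiplicity.

\begin{thmone}
Let $r\ge2$, $E_r\subset\cS=\{q_n\}\subset P_r$, and let
$\beta_1,\dots,\beta_m,\ve>0$. There is a constant $C$ with the following
property. Suppose that $H=H(X)$ satisfies
\beq
\label{eq:2.1}
H\to\infty,\qquad H(\log_2H)^{r-2}=o(\log X).
\eeq
Then for every sufficiently large $X$ there is an $n$ with $X/C\le q_n\le X$
and
\beq
\label{eq:2.2}
|q_{n+i}-q_{n+i-1}-\beta_iH|\le\ve H\qquad(1\le i\le m).
\eeq
Each of $q_n,\dots,q_{n+m}$ is a prime multiplied by an integer not exceeding
$C$. Consequently \eqref{eq:1.5} holds for $\cS$ whenever $f$ satisfies
\eqref{eq:1.4} and $f(n)(\log_3n)^{r-2}=o(\log n)$.
\end{thmone}

\begin{thmtwo}
For every $m$ and $\mathcal O$ there is a constant $C_1$ such that the primes
$\ell$ having at least $C_1$ $\mathcal O$-exceptional classes can be covered
by at most $C_1$ intervals of the form $[y,C_1y]$.
\end{thmtwo}

Theorem~\ref{th:1} is contained in the case $r=2$ of Theorem~1$'$.
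Theorem~2$'$ shows that only finitely many primes $\ell$ have $C_1$ or more
exceptional classes. This gives Theorem~\ref{th:2}, with an ineffective
constant.

\section{The Maynard--Tao method}
\label{sec:3}

Let $P^+(n)$ be the greatest prime factor of $n$, and put
\[
E(N;q)=\max_{(a,q)=1}\left|\psi(N;q,a)-\frac{\psi(N)}{\varphi(q)}\right|,
\qquad
\Delta(\HH)=\prod_{\substack{h,h'\in\HH\\ h<h'}}(h'-h).
\]
We use the following case of \cite[Lemma~4.1 and Theorem~4.2]{BFM}.

\begin{theo}[Banks--Freiberg--Maynard]
Let $A>0$, and let $\ve_0>0$ be fixed and sufficiently small in terms of $A$.
For every large $N$ there is a number $Z(N)$, either $1$ or a prime with
$\log_2N\ll Z(N)\le N^{2\ve_0}$, such that
\beq
\label{eq:3.1}
\sum_{\substack{q<N^{1/4}\\ W'\mid q,\ (q,Z(N))=1}}E(N;q)
\ll\frac{N}{\varphi(W')\log^AN}
\eeq
for all squarefree $W'<N^{\ve_0}$ with $P^+(W')<N^{\ve_0/\log_2N}$.
\end{theo}

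The next result is a variant of \cite[Theorem~4.3(i)]{BFM} for linear forms
with different leading coefficients. It is essential that $c_0$ does not
depend on $M$ or $Q$, so we give the proof.

\begin{proposition}
\label{pr:1}
There is an absolute constant $c_0\in(0,1)$, and for every $M\ge1$ there are
$K=K(M)$ and $\eta=\eta(M)>0$, with the following property. Fix a squarefree
$Q$, divisors $D_1,\dots,D_M$ of $Q$ with $\varphi(D_v)\ge D_v/2$, and a
function $w=w(X)\to\infty$. For every large $X$ there is a set $\cZ$ of at most
$2M$ primes, none dividing $Q$, for which the following holds. Suppose that
\begin{itemize}
\item[\rm(i)] $\HH_1,\dots,\HH_M$ are disjoint sets of $K$ integers each in
$[1,\log^2X]$, with union $\HH$;
\item[\rm(ii)] $W\le X^\eta$ is squarefree, $Q\mid W$, $P^+(W)\le\log^4X$, and
no prime of $\cZ$ divides $W$;
\item[\rm(iii)] every prime $p\notin\cZ$ with $p\le w$ or $p\mid\Delta(\HH)$
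divides $W$;
\item[\rm(iv)] $b$ is an integer with $(b+h,W)=D_v$ for all $v$ and all
$h\in\HH_v$.
\end{itemize}
Then there is an $n\in(X,2X]$, $n\equiv b\pmod W$, such that for at least
$c_0M$ indices $v$ exactly one of the numbers $(n+h)/D_v$, $h\in\HH_v$, is
prime.
\end{proposition}

\begin{proof}
\emph{The parameters.} Let $\theta=1/20$. Fix a smooth real function $G_0$ on
$[0,\infty)$, supported in $[0,\theta]$, with $G_0(0)=1$. Fix also a smooth
$g\ge0$, supported in $(1/2,1)$, with $\int g^2=1$. Then
$C_0=\int_0^\infty (G_0')^2\ge1/\theta$ and $\kappa=\int g$ are absolute
constants. Choose an integer $I$ with
\beq
\label{eq:3.2}
\frac{M}{8C_0\kappa^2I}\le\frac\theta4 .
\eeq
Put $k=MK$, $\rho=1/(8C_0K)$, and for $1\le a\le I$
\[
\varpi_a=\frac{2^{-a}}{1-2^{-I}},\qquad
\sigma_a=\frac{\rho}{\kappa^2I^2\varpi_a},\qquad
G_a(u)=\sigma_a^{-1/2}\int_u^\infty g(x/\sigma_a)\,dx .
\]
We take $K$ so large that $\sigma_I\le\theta/2$. The function $G_a$ vanishes
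for $u\ge\sigma_a$. Since $\sigma_{a+1}=2\sigma_a$, the derivatives
$G_1',\dots,G_I'$ have disjoint supports, and
\beq
\label{eq:3.3}
\int_0^\infty G_a'G_{a'}'=\mathbf 1_{a=a'},\qquad
\sum_{a=1}^I\sqrt{\varpi_a}\,G_a(0)=\sqrt\rho .
\eeq
Let $a_1,\dots,a_k$ be independent, each with the distribution $(\varpi_a)$.
The mean of $\sum_i\sigma_{a_i}$ is the left side of \eqref{eq:3.2}, so
Markov's inequality gives
\beq
\label{eq:3.4}
\mathrm{Prob}\Bigl(\sum_i\sigma_{a_i}\le\theta/2\Bigr)\ge\frac12 .
\eeq
In \eqref{eq:3.1} we take $A=9k^2+2k+5$ and a suitable $\ve_0\le1/50$, and we
put $\eta=\ve_0/2$. Let $\cZ$ consist of the primes among the numbers
$Z(X/D_v)$ and $Z(2X/D_v)$. Write
\[
P=W\prod_{p\in\cZ}p,\qquad B=\frac{\varphi(P)}P\log X,\qquad
\mathcal X=\frac X{WB^k}.
\]
The primes of $\cZ$ tend to infinity with $X$. Hence they do not divide $Q$
for large $X$, and $\varphi(P)/P\sim\varphi(W)/W$.

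\smallskip
\emph{An asymptotic formula.} For $l\le k$ and fixed smooth compactly supported
functions $F_i,\widetilde F_i$ on $[0,\infty)$ we have
\begin{multline}
\label{eq:3.5}
\sideset{}{^*}\sum_{d_i,e_i}\ \prod_{i=1}^l
\frac{\mu(d_i)\mu(e_i)}{[d_i,e_i]}
F_i\Bigl(\frac{\log d_i}{\log X}\Bigr)
\widetilde F_i\Bigl(\frac{\log e_i}{\log X}\Bigr)\\
=B^{-l}\Bigl(\prod_{i=1}^l\int_0^\infty F_i'\widetilde F_i'+o(1)\Bigr).
\end{multline}
The star means that the numbers $[d_i,e_i]$ are coprime to each other and to
$P$. The same holds with $\varphi([d_i,e_i])$ in the denominators. This is
\cite[Lemma~4.1]{Pol} with a different modulus, and the proof carries over as
follows.

Write $e^uF_i(u)=\int f_i(\xi)e^{-\mathrm iu\xi}\,d\xi$ with a Schwartz function
$f_i$, and similarly for $\widetilde F_i$. Put
$z_i=(1+\mathrm i\xi_i)/\log X$ and $z_i'=(1+\mathrm i\xi_i')/\log X$. The sum
becomes the integral of $\prod_i f_i(\xi_i)\widetilde f_i(\xi_i')$ against
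\[
\prod_{p\nmid P}\Bigl(1-\frac1p\sum_{i=1}^l
\bigl(p^{-z_i}+p^{-z_i'}-p^{-z_i-z_i'}\bigr)\Bigr),
\]
with $1/(p-1)$ in place of $1/p$ in the second case. This product is
$O(\log^{3k}X)$, so we may restrict to $|\xi_i|,|\xi_i'|\le\sqrt{\log X}$. All
primes $p\le w$ divide $P$, and therefore the product equals
\[
(1+o(1))\prod_{i=1}^l
\frac{\zeta_P(1+z_i+z_i')}{\zeta_P(1+z_i)\zeta_P(1+z_i')},\qquad
\zeta_P(z)=\prod_{p\nmid P}(1-p^{-z})^{-1}.
\]
From $\log P\ll\log X$ we get $\sum_{p\mid P}(\log p)/p\ll\log_2X$, and hence
$\zeta_P(1+z)\sim\varphi(P)/(Pz)$ uniformly in our range. Now \eqref{eq:3.5}
follows from the identity
\[
\iint\frac{(1+\mathrm i\xi)(1+\mathrm i\xi')}{2+\mathrm i\xi+\mathrm i\xi'}
f_i(\xi)\widetilde f_i(\xi')\,d\xi\,d\xi'=\int_0^\infty F_i'\widetilde F_i' .
\]

\smallskip
\emph{The weights.} Let $\HH=\{h_1,\dots,h_k\}$, and put $L_i(n)=(n+h_i)/D_v$
if $h_i\in\HH_v$. Let $\mathcal A$ be the set of
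$(a_1,\dots,a_k)\in\{1,\dots,I\}^k$ with $\sum_i\sigma_{a_i}\le\theta$. Define
\begin{gather*}
\Phi_a(y)=\sum_{\substack{d\mid y\\ (d,P)=1}}\mu(d)\,
G_a\Bigl(\frac{\log d}{\log X}\Bigr)\qquad(0\le a\le I),\\
\mathcal W(n)=\Bigl(\sum_{(a_1,\dots,a_k)\in\mathcal A}\ \prod_{i=1}^k
\sqrt{\varpi_{a_i}}\,\Phi_{a_i}(L_i(n))\Bigr)^2 .
\end{gather*}
All sums over $n$ below are over $X<n\le2X$, $n\equiv b\pmod W$.

Expand the square. By (iii), a prime not dividing $P$ divides at most one
$L_i(n)$. So the conditions $[d_i,e_i]\mid L_i(n)$ are soluble only for the
starred terms. They then define one class modulo $qW$, where
$q=\prod_i[d_i,e_i]\le X^{2\theta}$, and this class contains $X/(qW)+O(1)$
values of $n$. By \eqref{eq:3.3} and \eqref{eq:3.5},
\beq
\label{eq:3.6}
\sum_n\mathcal W(n)=\bigl(\mathrm{Prob}(\mathcal A)+o(1)\bigr)\mathcal X
\le(1+o(1))\mathcal X .
\eeq
We claim that for $i\ne j$
\begin{align}
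\label{eq:3.7}
\sum_{n:\ L_i(n)\in\mathcal P}\mathcal W(n)&\ge(\rho/4+o(1))\mathcal X,\\
\label{eq:3.8}
\sum_{n:\ L_i(n),L_j(n)\in\mathcal P}\mathcal W(n)&\le(C_0\rho^2+o(1))\mathcal X .
\end{align}

We may assume $i=1$, $j=2$. Write $L_1(n)=(n+h_1)/D$. If $L_1(n)$ is prime,
then $\Phi_a(L_1(n))=G_a(0)$, and $\mathcal W(n)$ equals
\[
\mathcal W_1(n)=\Bigl(\sum_{a_2,\dots,a_k}c(a_2,\dots,a_k)\prod_{i=2}^k
\sqrt{\varpi_{a_i}}\,\Phi_{a_i}(L_i(n))\Bigr)^2 .
\]
Here $c(a_2,\dots,a_k)$ is the sum of $\sqrt{\varpi_{a_1}}\,G_{a_1}(0)$ over
those $a_1$ for which $(a_1,\dots,a_k)\in\mathcal A$. Since
$0\le\mathcal W_1(n)\le X^{o(1)}$, the left side of \eqref{eq:3.7} is
\[
\frac{1+o(1)}{\log X}\sum_n\mathcal W_1(n)\Lambda(L_1(n))+O(X^{2/3}).
\]
Expand the square again. In each starred term $L_1(n)$ runs through one class
modulo $qW/D$, which is reduced by (iii) and (iv). The sum of
$\Lambda(L_1(n))$ over this class is
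\[
\frac{\psi(2X/D)-\psi(X/D)}{\varphi(q)\varphi(W/D)}+O\bigl(E^*(q)+\log^3X\bigr),
\]
where $E^*(q)=E(X/D;qW/D)+E(2X/D;qW/D)$. Each $q$ arises $O(\tau_{3k}(q))$
times, and trivially $E^*(q)\ll X\log X/(\varphi(q)\varphi(W))$. Cauchy's
inequality and \eqref{eq:3.1}, with $W'=W/D$, give
\beq
\label{eq:3.9}
\sum_{\substack{q\le X^{4\theta}\\ (q,P)=1}}\mu^2(q)\tau_{3k}(q)
\bigl(E^*(q)+\log^3X\bigr)
\ll\frac{X(\log X)^{(9k^2+1-A)/2}}{\varphi(W)}=o(\mathcal X).
\eeq
By \eqref{eq:3.3} and \eqref{eq:3.5}, the left side of \eqref{eq:3.7} is thus
\[
\Bigl(\frac{\varphi(D)}D\sum_{a_2,\dots,a_k}\varpi_{a_2}\cdots\varpi_{a_k}\,
c(a_2,\dots,a_k)^2+o(1)\Bigr)\mathcal X .
\]
We have $c(a_2,\dots,a_k)=\sqrt\rho$ whenever
$\sum_{i\ge2}\sigma_{a_i}\le\theta/2$. So \eqref{eq:3.4} gives \eqref{eq:3.7}.

If both $L_1(n)$ and $L_2(n)$ are prime, then $\mathcal W(n)$ equals
\[
\Phi_0(L_2(n))^2\Bigl(\sum_{a_3,\dots,a_k}c'(a_3,\dots,a_k)\prod_{i=3}^k
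\sqrt{\varpi_{a_i}}\,\Phi_{a_i}(L_i(n))\Bigr)^2,
\]
where $c'$ is the corresponding sum over $a_1,a_2$, so that $0\le c'\le\rho$.
We drop the condition that $L_2(n)$ be prime and repeat the last calculation.
Now $q\le X^{4\theta}$, which is allowed in \eqref{eq:3.9}. The second variable
contributes the factor $C_0$, and \eqref{eq:3.8} follows.

Finally, let $N_v(n)$ be the number of primes among $(n+h)/D_v$, $h\in\HH_v$.
Since $\mathbf 1_{N_v=1}\ge N_v-N_v(N_v-1)$, we obtain
\begin{align*}
\sum_n\mathcal W(n)\,\#\{v:N_v(n)=1\}
&\ge M\Bigl(\frac{K\rho}4-C_0K^2\rho^2+o(1)\Bigr)\mathcal X\\
&=\Bigl(\frac M{64C_0}+o(1)\Bigr)\mathcal X .
\end{align*}
Comparison with \eqref{eq:3.6} proves the proposition with $c_0=1/(100C_0)$.
\end{proof}

\section{The Erd\H{o}s--Rankin method}
\label{sec:4}

We now choose $b$ and $W$ so that every integer of our interval, apart from
the members of the tuple, has $r$ small prime factors.

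\begin{lemma}
\label{lem:1}
Fix positive integers $r,k,M$, a squarefree $Q$ and $\eta'>0$, and let $U$ be
sufficiently large. Let $\cZ$ be a set of at most $2M$ primes not dividing $Q$.
Let $\HH\subset[1,U]$ consist of $k$ numbers of the form $h=Dp$, with $D\mid Q$
and $p>\sqrt U$ prime. Then there are a squarefree $W$ and an integer $b$ such
that
\begin{itemize}
\item[\rm(a)] $Q\mid W$, $P^+(W)\le U^2$, no prime of $\cZ$ divides $W$, and
every prime $p\notin\cZ$ with $p\le\sqrt U$ or $p\mid\Delta(\HH)$ divides $W$;
\item[\rm(b)] $Q\mid b$, and $(b+h,W)=D$ for every $h=Dp\in\HH$;
\item[\rm(c)] for every integer $y\in[1,U]\setminus\HH$, at least $r$ of the
primes dividing $W/Q$ divide $b+y$;
\item[\rm(d)] $\log W\le\eta'U$ if $r=1$, and
$\log W\ll_{r,k,M,Q}U(\log_2U)^{r-2}$ if $r\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
We put $b\equiv0\pmod Q$ and choose $b$ modulo certain further primes
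$p\nmid Q$, $p\notin\cZ$. The number $W$ will be $Q$ times the product of the
primes used. A class $b$ modulo $p$ is \emph{permitted} if $p\nmid b+h$ for all
$h\in\HH$. We use only permitted classes, which ensures (b).

Let $\mathcal E$ consist of $\cZ$ and the prime factors of $Q\prod_{h\in\HH}h$.
Its size is bounded, and the class $0$ is permitted for every
$p\notin\mathcal E$. Below, $y_1$ denotes a number composed of primes of
$\mathcal E$. We have
\beq
\label{eq:4.1}
\sum_{y_1}y_1^{-1/2}\ll1 .
\eeq
After the first step we call an integer $y\in[1,U]$ a \emph{survivor} if fewer
than $r$ of the primes used divide $b+y$.

\smallskip
\emph{First step, $r\ge2$.} Take $b\equiv0\pmod p$ for all $p\le U$,
$p\notin\mathcal E$. This contributes $O(U)$ to $\log W$. A survivor has the
form $y_1y_2$, where $y_2$ has at most $r-1$ distinct prime factors. By
\eqref{eq:4.1}, there are $O(U^{3/4})$ of them with $y_1>\sqrt U$. For each
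$y_1\le\sqrt U$, the Hardy--Ramanujan inequality leaves
$O\bigl(U(\log_2U)^{r-2}/(y_1\log U)\bigr)$ choices of $y_2$. So the number of
survivors is
\beq
\label{eq:4.2}
\ll U(\log_2U)^{r-2}/\log U .
\eeq

\smallskip
\emph{First step, $r=1$.} Let $A>k+1$ be a large constant. As $|\mathcal E|$
is bounded, there is a constant $A'$ such that, for every possible
$\mathcal E$,
\[
\prod_{\substack{A<p\le A'\\ p\notin\mathcal E}}
\Bigl(1-\frac1{p-1}\Bigr)\le\frac1A .
\]
For each prime in this product choose a permitted non-zero class. For all other
$p\le U/A$, $p\notin\mathcal E$, take the class $0$. This contributes $O(U/A)$
to $\log W$.

Only $(\log U)^{O(1)}$ survivors are composed of primes in
$\mathcal E\cup(A,A']$. Every other survivor has a prime factor $p'>U/A$. Its
cofactor is less than $A$, so the survivor has the form $y_1p'$. For a given
$y_1<A$, the prime $p'\le U/y_1$ must avoid one reduced class modulo each prime
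in the above product. By the prime number theorem for progressions with bounded
modulus and \eqref{eq:4.1}, the number of survivors is, for large $U$,
\beq
\label{eq:4.3}
\ll U/(A\log U),
\eeq
with an implied constant independent of $A$.

\smallskip
\emph{Second step.} To each survivor $y\notin\HH$ assign its own $r$ primes
$p\in(U,U^2]\setminus\cZ$, and put $b\equiv-y\pmod p$. These classes are
permitted, since $0<|y-h|<U$ for $h\in\HH$. Now (c) holds, and each survivor
has contributed at most $2r\log U$ to $\log W$.

\smallskip
\emph{Third step.} Any prime $p\mid\Delta(\HH)$ with $p\nmid Q$, $p\notin\cZ$,
which has not yet been used, exceeds $\sqrt U>k$. We give it any permitted
class. This adds $O(\log U)$ to $\log W$ and ensures (a).

Assertion (d) follows from \eqref{eq:4.2}, or from \eqref{eq:4.3} with $A$
sufficiently large.
\end{proof}

\section{The container method}
\label{sec:5}

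Given $m$ and an integer $t\ge2$, put $s=m+1$, $R_j=ts^j$ and
\beq
\label{eq:5.1}
\Omega=\prod_{j=1}^t\{1,\dots,R_j\}\times\{0,1,\dots,m\}^t .
\eeq
A point $v\in\Omega$ has \emph{labels} $u_1(v),\dots,u_t(v)$ and \emph{digits}
$x_1(v),\dots,x_t(v)$. In the application the digits determine a position and
the labels determine congruence conditions. For $1\le j\le t$, a
\emph{$j$-cell} is a subset of $\Omega$ obtained by fixing all labels except
$u_j$, together with the digits $x_1,\dots,x_{j-1}$. For each $j$ the $j$-cells
partition $\Omega$.

\begin{lemma}
\label{lem:2}
Let $m\ge1$ and $0<c<1$. If $t$ is sufficiently large, there is a non-empty
$V\subset\Omega$ with the following property. Every subset of $V$ with at least
$c|V|$ elements contains points $v_0,\dots,v_m$ such that, for some $j$ and
some $j$-cell $\Gamma$,
\beq
\label{eq:5.2}
V\cap\Gamma=\{v_0,\dots,v_m\},\qquad x_j(v_i)=i\quad(0\le i\le m).
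\eeq
\end{lemma}

We need the following special case of the container theorem of Balogh, Morris
and Samotij \cite[Theorem~2.2]{BMS}; a similar theorem is due to Saxton and
Thomason \cite{ST}. A set of vertices of a hypergraph is \emph{independent} if
it contains no edge. We write $\Delta_l$ for the greatest number of edges
containing $l$ given vertices.

\begin{theo}[Balogh--Morris--Samotij]
For every $s\ge2$, $0<\delta'\le\delta<1$ and $c_1>0$ there is a constant $C$
with the following property. Consider an $s$-uniform hypergraph with $N$
vertices and $\mathsf e>0$ edges, in which every set of at least $\delta N$
vertices contains at least $\delta'\mathsf e$ edges. Suppose that $0<\tau<1$
and
\beq
\label{eq:5.3}
\Delta_l\le c_1\tau^{l-1}\mathsf e/N\qquad(1\le l\le s).
\eeq
Then to every set $S$ of at most $C\tau N$ vertices one can assign a set
$\mathcal C(S)$ of fewer than $\delta N$ vertices, so that every independent
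set $\mathcal I$ satisfies $S\subset\mathcal I\subset S\cup\mathcal C(S)$ for
some such $S$.
\end{theo}

\begin{proof}[Proof of Lemma~\ref{lem:2}]
Let $N=|\Omega|$ and $\delta=(c/30)^2$. The value of $x_j$ splits a $j$-cell
$\Gamma$ into parts $\Gamma_0,\dots,\Gamma_m$. Each part has
\[
\nu=R_js^{t-j}=ts^t
\]
points, a number independent of $j$. The total number of cells, for all $j$
together, is $N_0=tN/(s\nu)$. We form an $s$-uniform hypergraph on $\Omega$. An
edge consists of one point from each part of a $j$-cell, for some $j$, with the
labels $u_j$ of these points all distinct. The last requirement excludes a
proportion at most $\binom s2/R_j\le s/t$ of the $\nu^s$ choices in a cell. So
for large $t$ the number of edges satisfies
\beq
\label{eq:5.4}
\tfrac12N_0\nu^s\le\mathsf e\le N_0\nu^s .
\eeq

\smallskip
\emph{Dense sets contain many edges.} Let $\mathcal B\subset\Omega$ with
$|\mathcal B|\ge\delta N$. Give $\Omega$ the uniform probability measure. For
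$0\le j\le t$ let $F_j$ be the conditional expectation of
$\mathbf 1_{\mathcal B}$, given all labels and the digits $x_1,\dots,x_j$. The
differences $F_j-F_{j-1}$ are orthogonal, so
$\sum_j\|F_j-F_{j-1}\|_2^2\le1$, and therefore
\beq
\label{eq:5.5}
\frac1t\sum_{j=1}^t\|F_j-F_{j-1}\|_1\le t^{-1/2}.
\eeq
Let $\alpha(\Gamma)$ and $\alpha_i(\Gamma)$ be the densities of $\mathcal B$ in
a $j$-cell $\Gamma$ and in its part $\Gamma_i$. The mean of $F_j$ on $\Gamma_i$
is $\alpha_i(\Gamma)$. The mean of $F_{j-1}$ on $\Gamma_i$ is $\alpha(\Gamma)$,
because $F_{j-1}$ does not depend on $x_j$. By \eqref{eq:5.5}, the average of
$\sum_i|\alpha_i(\Gamma)-\alpha(\Gamma)|$ over all $N_0$ cells is thus at most
$st^{-1/2}$. The average of $\alpha(\Gamma)^s$ is at least $\delta^s$ by
convexity. Since
\[
\prod_{i=0}^m\alpha_i(\Gamma)\ge\alpha(\Gamma)^s
-\sum_{i=0}^m|\alpha_i(\Gamma)-\alpha(\Gamma)|,
\]
the number of edges in $\mathcal B$ is, for large $t$, at least
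\beq
\label{eq:5.6}
\bigl(\delta^s-st^{-1/2}-s/t\bigr)N_0\nu^s\ge\tfrac12\delta^s\mathsf e .
\eeq

\smallskip
\emph{The degrees.} A point lies in $t$ cells, so $\Delta_1\le t\nu^m$. Two
points of an edge differ in exactly one label, and hence they determine the
cell. So $\Delta_l\le\nu^{s-l}$ for $2\le l\le s$. By \eqref{eq:5.4} we have
$\mathsf e/N\ge t\nu^m/(2s)$. It follows that \eqref{eq:5.3} holds with
\beq
\label{eq:5.7}
c_1=2s,\qquad\tau=t^{-1/m}\nu^{-1}.
\eeq
The container theorem now applies with $\delta'=\delta^s/2$. Its constant $C$
depends on $m$ and $c$, but not on $t$.

\smallskip
\emph{A random subset.} Form $V_0$ by keeping each point of $\Omega$
independently with probability $\omega=4C\tau/c$. As $t\to\infty$ we have
$\omega\to0$, and also $\omega N\to\infty$, since $N/\nu\ge t^{t-1}$. Put
$L=\lceil c\omega N/2\rceil$, so that $C\tau N\le L/2$. The expected number of
independent $L$-element subsets of $V_0$ is at most
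\begin{multline}
\label{eq:5.8}
\omega^L\sum_{i\le L/2}\frac{N^i}{i!}\,\frac{(\delta N)^{L-i}}{(L-i)!}
\le\delta^{L/2}\frac{(2\omega N)^L}{L!}\\
\le\Bigl(\frac{4e\sqrt\delta}c\Bigr)^L=\Bigl(\frac{4e}{30}\Bigr)^L<\frac12 .
\end{multline}
Call a point of $V_0$ \emph{crowded} if one of its $t$ cells contains at least
$s$ other points of $V_0$. The expected number of crowded points is at most
\beq
\label{eq:5.9}
\omega N\cdot t(\omega s\nu)^s=\omega N(4Cs/c)^s\,t^{-1/m}=o(\omega N).
\eeq
Moreover $|V_0|\ge3\omega N/4$ with probability tending to $1$. So for large
$t$ we can fix a set $V_0$ of at least this size, with at most $\omega N/4$
crowded points and with no independent subset of size $L$.

Let $V$ be $V_0$ without its crowded points. Then $|V|\ge\omega N/2$, and no
cell contains more than $s$ points of $V$. A subset of $V$ with at least $c|V|$
elements has at least $L$ elements, so it contains an edge. This edge must be
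the whole intersection of $V$ with its cell, which is \eqref{eq:5.2}.
\end{proof}

\section{Proofs of Theorems 1$'$ and 2$'$}
\label{sec:6}

Fix $m$, and fix $t$ and $V$ as in Lemma~\ref{lem:2} with $c=c_0$. Let
$\beta_1,\dots,\beta_m>0$ be given, and put
\[
\beta=\min_i\beta_i,\qquad\gamma_0=0,\qquad\gamma_i=\beta_1+\dots+\beta_i .
\]
We may suppose $0<\ve\le\beta/2$. Choose $T\ge3$ so large that
\beq
\label{eq:6.1}
\frac{\gamma_m}{T-1}\le\frac\ve4,\qquad T\beta>4\gamma_m .
\eeq
We first combine Sections~\ref{sec:3}--\ref{sec:5} in one statement.

\begin{proposition}
\label{pr:2}
Fix $r\ge1$, positive numbers $\lambda_1,\dots,\lambda_t$ with
$\lambda_j\ge T\lambda_{j+1}$, and a squarefree $Q$. For every $v\in V$ fix a
class $a_v$ modulo $Q$ such that $D_v=(a_v,Q)$ satisfies
$\varphi(D_v)\ge D_v/2$. Let $H=\log X$ if $r=1$, and let $H$ satisfy
\eqref{eq:2.1} if $r\ge2$.

Then for every large $X$ there are an index $j$, a $j$-cell $\Gamma$ with
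$V\cap\Gamma=\{v_0,\dots,v_m\}$, and integers $X<n_0<\dots<n_m\le3X$ such that
\begin{gather}
\label{eq:6.2}
n_i\equiv a_{v_i}\pmod Q,\qquad n_i/D_{v_i}\in\mathcal P\qquad(0\le i\le m),\\
\label{eq:6.3}
|n_i-n_{i-1}-\beta_i\lambda_jH|\le\ve\lambda_jH/2\qquad(1\le i\le m).
\end{gather}
Every other integer $n'\in[n_0,n_m]$ has one of the following two properties.
\begin{itemize}
\item[\rm(A)] It is divisible by $r$ distinct primes $p\le\log^4X$ with
$p\nmid Q$.
\item[\rm(B)] There is a $v\in V$ with $x_l(v)=x_l(v_0)$ for all $l<j$, such
that $n'\equiv a_v\pmod Q$, and such that $n'/D_v$ is composite if
$v\in\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
We use Proposition~\ref{pr:1} with $M=|V|$ and $w=\sqrt U$, where
\[
U=\Bigl(2+\gamma_m\sum_{l=1}^t\lambda_l\Bigr)H .
\]
It supplies $K$, $\eta$ and $\cZ$. Give $v\in V$ the position
\beq
\label{eq:6.4}
y(v)=1+\sum_{l=1}^t\lambda_l\gamma_{x_l(v)} .
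\eeq
The class $a_v/D_v$ modulo $Q/D_v$ is reduced, and $H\to\infty$. By the prime
number theorem for progressions we can therefore choose sets $\HH_v$ of $K$
numbers $h=D_vp$, with all $MK$ primes $p$ distinct, such that
\beq
\label{eq:6.5}
h\equiv a_v\pmod Q,\qquad h=(y(v)+o(1))H\qquad(h\in\HH_v).
\eeq
For large $X$ these sets are disjoint, and their union $\HH$ satisfies the
hypothesis of Lemma~\ref{lem:1}. Let $b$ and $W$ be given by that lemma. We have
$U\ll\log X$, so $P^+(W)\le\log^4X$. Further $W\le X^\eta$ by part (d), where we
use \eqref{eq:2.1} if $r\ge2$ and a small enough $\eta'$ if $r=1$. Thus
conditions (i)--(iv) of Proposition~\ref{pr:1} hold.

We obtain an $n\in(X,2X]$, $n\equiv b\pmod W$, and at least $c_0|V|$ points $v$
for which exactly one of the numbers $(n+h)/D_v$, $h\in\HH_v$, is prime. By
Lemma~\ref{lem:2}, these points include $v_0,\dots,v_m$ satisfying
\eqref{eq:5.2}. Let $n_i$ be the unique element of $n+\HH_{v_i}$ for which
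$n_i/D_{v_i}$ is prime. Since $Q\mid n$, we have \eqref{eq:6.2}.

For any $l$, the terms of \eqref{eq:6.4} with index greater than $l$ have a sum
between $0$ and $\gamma_m\lambda_l/(T-1)\le\ve\lambda_l/4$. The points $v_i$
share the digits $x_1,\dots,x_{j-1}$, and $x_j(v_i)=i$. Hence
\beq
\label{eq:6.6}
|y(v_i)-y(v_{i'})-(\gamma_i-\gamma_{i'})\lambda_j|\le\ve\lambda_j/4 .
\eeq
For large $X$ this gives \eqref{eq:6.3}, and also
$n_m-n_0\le2\gamma_m\lambda_jH$.

Let $n'$ be any other integer in $[n_0,n_m]$. If $n'-n\notin\HH$, then (A)
holds by Lemma~\ref{lem:1}(c). Otherwise $n'-n\in\HH_v$ for some $v$, and
$n'\equiv a_v\pmod Q$. Suppose that the digits of $v$ and $v_0$ first differ at
a place $l<j$. Then
\[
|y(v)-y(v_0)|\ge(\beta-\ve/4)\lambda_l\ge T\beta\lambda_j/2>2\gamma_m\lambda_j,
\]
which contradicts $n'\in[n_0,n_m]$ for large $X$. So $x_l(v)=x_l(v_0)$ for
$l<j$. Finally, if $v\in\Gamma$, then $v=v_i$ for some $i$. As $n'\ne n_i$, the
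number $n'/D_v$ is composite. This proves (B).
\end{proof}

\begin{proof}[Proof of Theorem 1$'$]
Let $\delta\in(0,1)$ be small in terms of $t$, $\ve$ and the $\beta_i$. Let $Y$
be a large constant and put $Y_j=YT^j$. We choose pairwise coprime numbers
\[
A_{j,u}\in E_{r-1}\cap[Y_j,(1+\delta)Y_j]\qquad(1\le j\le t,\ 1\le u\le R_j).
\]
For large $Y$ this is possible by the prime number theorem: we multiply primes
$p$ with $Y_j\le p^{r-1}\le(1+\delta)Y_j$, using no prime twice. Put
\beq
\label{eq:6.7}
Q=\prod_{j,u}A_{j,u},\qquad a_v=D_v=\prod_{j=1}^tA_{j,u_j(v)},\qquad
\lambda_j=\prod_{l\ne j}Y_l .
\eeq
Then $\lambda_j=T\lambda_{j+1}$, and $\varphi(D_v)\ge D_v/2$ for large $Y$.
Apply Proposition~\ref{pr:2}, and let
\[
d=\prod_{l\ne j}A_{l,u_l(v_0)} .
\]
The points $v_0,\dots,v_m$ have the same labels $u_l$ for $l\ne j$. So for large
$X$
\beq
\label{eq:6.12}
N_i:=\frac{n_i}d=A_{j,u_j(v_i)}\cdot\frac{n_i}{D_{v_i}}\in E_r .
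\eeq
We have $X/Q\le N_i\le X$, since $3\le d\le Q$. From
$\lambda_j\le d\le(1+\delta)^t\lambda_j$ and \eqref{eq:6.3} we get, if $\delta$
was small enough,
\[
|N_i-N_{i-1}-\beta_iH|\le\ve H\qquad(1\le i\le m).
\]

It remains to see that no other integer $N'\in[N_0,N_m]$ belongs to $P_r$.
Consider $n'=dN'$. In case (A) the $r$ primes do not divide $d$, so they divide
$N'$. Their product is at most $\log^{4r}X<N'$, and therefore $N'\notin P_r$.
In case (B) we have $d\mid(n',Q)=D_v$. The numbers $A_{l,u}$ are pairwise
coprime, so $u_l(v)=u_l(v_0)$ for all $l\ne j$. Together with the condition on
the digits, this gives $v\in\Gamma$. Hence $N'$ is an $E_{r-1}$-number
multiplied by the composite number $n'/D_v$, and again $N'\notin P_r$.

Thus $N_0,\dots,N_m$ are consecutive elements of $\cS$. This proves
\eqref{eq:2.2} with $C=Q$, and the statement about their form is
\eqref{eq:6.12}.

For the last assertion let $S(X)$ be the number of elements of $\cS$ up to $X$.
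By Landau's theorem $S(X)\asymp X(\log_2X)^{r-1}/\log X$. So $H=f(S(X))$
satisfies \eqref{eq:2.1}, and the index $n$ found above satisfies
$S(X)\ll n\le S(X)$. By \eqref{eq:1.4} we have $f(n)\sim H$. Letting
$X\to\infty$ and then $\ve\to0$, we obtain
$(\beta_1,\dots,\beta_m)\in J^{(m)}_f(\cS)$. This set is closed, so it equals
$[0,\infty]^m$.
\end{proof}

\begin{proof}[Proof of Theorem 2$'$]
Choose $\beta_1,\dots,\beta_m$ and $\ve$ so that
$\prod_i[\beta_i-\ve,\beta_i+\ve]\subset\mathcal O$. Call a prime \emph{bad} if
it has at least $|V|$ $\mathcal O$-exceptional classes. Suppose that there are
bad primes $\ell_1,\dots,\ell_t$ with
\beq
\label{eq:6.8}
\ell_j-1\ge T(\ell_{j+1}-1)\qquad(1\le j<t).
\eeq
For each $j$, at most $|V|$ of the $j$-cells meet $V$. Assign to these cells
distinct exceptional classes modulo $\ell_j$. Let $Q=\ell_1\cdots\ell_t$, and
define $a_v$ by requiring that $a_v$ modulo $\ell_j$ be the class assigned to
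the $j$-cell of $v$, for every $j$. Then $D_v=1$. Apply
Proposition~\ref{pr:2} with $r=1$ and $\lambda_j=\ell_j-1$.

The numbers $n_0,\dots,n_m$ are primes. They all lie in the exceptional class
$a$ modulo $\ell_j$ assigned to $\Gamma$. Let $n'\in[n_0,n_m]$ be any other
integer in this class. In case (A) it is composite. In case (B) we have
$a_v\equiv a\pmod{\ell_j}$, so $v\in\Gamma$, and $n'$ is composite again. Thus
$n_0,\dots,n_m$ are consecutive primes of the progression. By \eqref{eq:6.3}
and $\log n_0\sim\log X$, they satisfy \eqref{eq:1.6}.

This happens for every large $X$, and there are only finitely many possible
pairs $(\ell_j,a)$. So one of the chosen classes satisfies \eqref{eq:1.6}
infinitely often, which is a contradiction.

Hence no bad primes satisfy \eqref{eq:6.8}. Take the least bad prime $y$ and
remove the interval $[y,Ty]$; then take the least remaining bad prime, and so
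on. Any $t$ primes chosen in this way would satisfy \eqref{eq:6.8} when listed
in decreasing order. So the process stops after fewer than $t$ steps, and the
theorem holds with $C_1=\max(|V|,t,T)$.
\end{proof}

\end{document}
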